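\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ld}{\lambda_\dagger}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Criteria for the Threshold Resonance\\ in a Junction of Quantum Waveguides}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\noindent{\bf Abstract}:
Let the Dirichlet Laplacian in a junction of semi-infinite cylinders have $\varkappa$ eigenvalues below the threshold $\ld$ of its continuous spectrum. Bakharev and Nazarov proved that there is no nontrivial bounded solution at the threshold exactly when the $(\varkappa+1)$-th eigenvalue of some truncated junction, with the Neumann condition on the cuts, exceeds $\ld$. We prove both implications in a few lines each, without perturbed operators, asymptotic expansions or weighted spaces. We also give a direct proof of their second criterion, which counts bounded solutions by means of a unitary operator.
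}

\section{Introduction}

\subsection{Motivation}
A junction of quantum waveguides has a \emph{threshold resonance} if the Dirichlet problem for the Helmholtz equation has a nontrivial bounded solution at the bottom of the continuous spectrum. By the results of Grieser \cite{Gri} and Molchanov and Vainberg \cite{MoVa}, such solutions determine the vertex conditions in the one-dimensional model of a thin lattice.

For particular junctions the resonance was excluded in \cite{NaT,BMN} by estimating an eigenvalue of a mixed problem in a bounded part of the domain. Pankrashkin \cite{Pank} turned this method into a general sufficient condition. Bakharev and Nazarov \cite[Theorem 2.1]{BN} proved that the condition is also necessary. We refer to \cite{ChNa} for an application, and to \cite{KOP,Pank26} for an analogue in Robin sectors.

The proof of sufficiency in \cite{Pank} perturbs the operator by a potential and counts the perturbed eigenvalues in two ways. The proof of necessity in \cite{BN} finds the resonance as a limit of eigenfunctions of truncated junctions. It first shows by an asymptotic expansion that the eigenvalues increase with the truncation length. It then splits off the first transverse mode, estimates the rest in exponentially weighted spaces, and examines the possible limits.

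In Section 2 we prove the same theorem under the same assumptions. We keep the cut-off of a bounded solution from \cite{Pank} and the limit of locally normalized eigenfunctions from \cite{BN}. The remaining steps are replaced by three observations.
\begin{itemize}
\item A bounded solution can serve directly as a trial function in the truncated junction.
\item A sine--cosine partition of unity bounds the $(\varkappa+1)$-th eigenvalue from below by $\ld-\pi^2/(4R^2)$, where $R$ is the truncation length. This identifies the limit of the eigenvalues in advance.
\item The cross-sectional norm of an eigenfunction with eigenvalue at most $\ld$ does not increase along an outlet. This yields both compactness and the boundedness of the limit.
\end{itemize}
The second observation uses the classical IMS localization formula \cite[\S3.1]{CFKS}. Section 3 is independent of Section 2 and treats the second criterion, \cite[Theorem 3.4]{BN}. Statement and formula numbers from \cite{BN} refer to its arXiv version.

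\subsection{Statement of the spectral problem}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a connected open set with Lipschitz boundary. It is the disjoint union of a bounded Lipschitz domain $\Omega(0)$ and outlets $Q_n=\omega_n\times[0,\infty)$, $n=1,\dots,N$. Here $Q_n$ is written in its own Cartesian coordinates $(y_n,z_n)$, the cross-section $\omega_n\subset\mathbb R^{d-1}$ is a bounded Lipschitz domain, and $\omega_n\times\{0\}\subset\partial\Omega(0)$. We put $z=z_n$ in $Q_n$ and $z=0$ in $\Omega(0)$, and set
\[
\Omega(R)=\{x\in\Omega: z<R\}\quad(R>0),\qquad \Pi_r=\Omega(r+1)\setminus\Omega(r)\quad (r=0,1,\dots).
\]
For $R\ge0$, let $\HH_R$ consist of the functions in $H^1(\Omega(R))$ that vanish on $\partial\Omega(R)\cap\partial\Omega$. We also write $\Omega(\infty)=\Omega$ and $\HH_\infty=H^1_0(\Omega)$. The scalar product and norm in $L^2(G)$ are $(\cdot,\cdot)_G$ and $\|\cdot\|_G$.

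Let $\Lambda^n_1<\Lambda^n_2\le\dots$ be the Dirichlet eigenvalues of $\omega_n$, with real orthonormal eigenfunctions $\Phi^n_p$. The continuous spectrum of the Dirichlet Laplacian in $\Omega$ is $[\ld,\infty)$, where $\ld=\min_n\Lambda_1^n$. Below it lie finitely many eigenvalues. We denote their total multiplicity by $\varkappa$ and the orthonormal eigenfunctions by $u_1,\dots,u_\varkappa$.

We work with the forms
\[
q_R(u,v)=(\nabla u,\nabla v)_{\Omega(R)}-\ld(u,v)_{\Omega(R)},\qquad q_R[u]=q_R(u,u),\qquad q=q_\infty .
\]
By the spectral theorem, $q$ is negative definite on the span of $u_1,\dots,u_\varkappa$, and
\begin{equation}\label{pos}
q[v]\ge0\quad\text{if } v\in H^1_0(\Omega)\text{ and }(v,u_k)_\Omega=0,\ k=1,\dots,\varkappa .
\end{equation}
Since $\|\nabla_y v\|^2_{\omega_n}\ge\ld\|v\|^2_{\omega_n}$ on almost every cross-section, we also have
\begin{equation}\label{mon}
q_r[v]\le q_R[v]\quad\text{for } v\in\HH_R,\quad 0\le r\le R\le\infty .
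\end{equation}

\subsection{Bounded solutions and trapped modes}
A \emph{solution} is a function $u$ that belongs to $\HH_R$ for every finite $R$ and satisfies $-\Delta u=\ld u$ in $\Omega$. Equivalently, $q(u,v)=0$ for all $v\in H^1_0(\Omega)$ with bounded support. Bounded solutions form the space ${\bf D}_{bd}$, so a threshold resonance means ${\bf D}_{bd}\ne\{0\}$. Those in $L^2(\Omega)$ are the \emph{trapped modes} and form the subspace ${\bf D}_{tr}$. The others are called \emph{stabilizing}.

We use two textbook facts. First, solutions are real analytic in $\Omega$, so a solution vanishing on a nonempty open set is zero. Second, a solution obeys the local estimate $|u(x)|\le C\|u\|_{\Omega\cap B(x,1)}$, where $B(x,1)$ is the unit ball centred at $x$ and $C=C(d,\ld)$; see \cite[Theorem 8.25]{GT}. A unit ball meets each outlet in at most three layers $\Pi_r$. Hence
\begin{equation}\label{bdd}
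\text{a solution $u$ with }\sup\nolimits_r\|u\|_{\Pi_r}<\infty\text{ is bounded.}
\end{equation}

\section{The absence criterion}

\subsection{Formulation of the criterion}
In this section functions are real-valued, which is no restriction. For $0\le R<\infty$, let $\mu_1^R\le\mu_2^R\le\dots$ be the eigenvalues, counted with multiplicity, of the problem
\begin{equation}\label{mixed}
v\in\HH_R,\qquad (\nabla v,\nabla\psi)_{\Omega(R)}=\mu\,(v,\psi)_{\Omega(R)}\quad\forall\psi\in\HH_R .
\end{equation}
This problem has the Dirichlet condition on the walls and the Neumann condition on the cuts $z=R$.

\begin{theorem}[\cite{BN}]\label{main}
The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] there is no threshold resonance;
\item[\rm(ii)] $\mu^R_{\varkappa+1}>\ld$ for some $R\ge0$;
\item[\rm(iii)] $\mu^R_{\varkappa+1}>\ld$ for all sufficiently large $R$.
\end{itemize}
\end{theorem}

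Clearly (iii) implies (ii). Proposition \ref{suff} shows that (ii) implies (i), and Proposition \ref{nec} shows that (i) implies (iii).

\subsection{Sufficiency}

\begin{proposition}\label{suff}
If there is a threshold resonance, then $\mu^R_{\varkappa+1}\le\ld$ for every $R\ge0$.
\end{proposition}

\begin{proof}
Approximating $u_1,\dots,u_\varkappa$ in $H^1(\Omega)$, we find a $\varkappa$-dimensional space $F\subset C_0^\infty(\Omega)$ on which $q$ is negative definite. Let $\varphi\in F$, let $u$ be a bounded solution, and put $\chi=\min\{1,(2-z/T)_+\}$. Take $T>R$ so large that $\chi=1$ near the support of $\varphi$. Then
\[
q(\chi u,\varphi)=q(u,\varphi)=0,\qquad
q[\chi u]=q(u,\chi^2u)+\|u\nabla\chi\|^2_\Omega=\|u\nabla\chi\|^2_\Omega=O(1/T),
\]
because $|\nabla\chi|\le1/T$ and $\nabla\chi$ is supported in a set of volume $O(T)$. By \eqref{mon},
\[
q_R[\varphi+u]=q_R[\varphi+\chi u]\le q[\varphi+\chi u]=q[\varphi]+O(1/T).
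\]
Letting $T\to\infty$, we obtain
\[
q_R[\varphi+u]\le q[\varphi]\le0 .
\]
If $\varphi+u$ vanishes in $\Omega(R)$, this inequality forces $\varphi=0$, and then $u=0$ by analyticity. So the restrictions of the functions $\varphi+u$ form a subspace of $\HH_R$ of dimension $\varkappa+\dim{\bf D}_{bd}\ge\varkappa+1$ on which $q_R\le0$. The min-max principle gives $\mu_{\varkappa+1}^R\le\ld$.
\end{proof}

\subsection{Necessity}

\begin{lemma}\label{low}
For every $R>0$ we have $\mu^R_{\varkappa+1}\ge\ld-\pi^2/(4R^2)$.
\end{lemma}

\begin{proof}
Put $c=\cos\frac{\pi z}{2R}$ and $s=\sin\frac{\pi z}{2R}$. Since $c^2+s^2=1$, every $v\in\HH_R$ satisfies
\[
|\nabla(cv)|^2+|\nabla(sv)|^2=|\nabla v|^2+(|\nabla c|^2+|\nabla s|^2)v^2 .
\]
Therefore
\[
q_R[v]+\frac{\pi^2}{4R^2}\|v\|^2_{\Omega(R)}\ge q_R[cv]+q_R[sv].
\]
The function $sv$ vanishes in $\Omega(0)$, so $q_R[sv]\ge0$ by \eqref{mon}. The function $cv$ vanishes on the cuts, so its extension by zero lies in $H^1_0(\Omega)$. By \eqref{pos}, $q_R[cv]\ge0$ whenever $v$ meets the $\varkappa$ linear conditions $(cv,u_k)_{\Omega(R)}=0$. The max-min principle gives the claim.
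\end{proof}

\begin{proposition}\label{nec}
If $\mu^R_{\varkappa+1}\le\ld$ along a sequence $R\to\infty$, then there is a threshold resonance.
\end{proposition}

\begin{proof}
Let $R>1$ run through this sequence, and let $v^R$ be an eigenfunction for $\mu^R:=\mu^R_{\varkappa+1}$. By Lemma \ref{low}, $\mu^R\to\ld$.

Consider a Fourier coefficient $a(z)=(v^R(\cdot,z),\Phi^n_p)_{\omega_n}$. Testing \eqref{mixed} with $\eta(z)\Phi_p^n(y_n)$, where $\eta(0)=0$, gives $a''=(\Lambda^n_p-\mu^R)a$ and $a'(R)=0$. Since $\Lambda_p^n\ge\ld\ge\mu^R$, we get
\[
a(z)=a(R)\cosh\Big((R-z)\sqrt{\Lambda^n_p-\mu^R}\Big).
\]
Thus $|a|$ is non-increasing on $(0,R)$. By Parseval's identity, so is $\|v^R(\cdot,z)\|_{\omega_n}$. In particular, $v^R$ does not vanish identically in $\Omega(1)$. After normalization,
\begin{equation}\label{layers}
\|v^R\|_{\Omega(1)}=1,\qquad \|v^R\|_{\Pi_r}\le\|v^R\|_{\Pi_0}\le1\quad\text{for } r+1\le R .
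\end{equation}
For integers $1\le r\le R$, inequality \eqref{mon} gives $q_r[v^R]\le q_R[v^R]\le0$. Hence
\[
\|\nabla v^R\|^2_{\Omega(r)}\le\ld\|v^R\|^2_{\Omega(r)}\le\ld\, r .
\]
By Rellich's theorem, a diagonal subsequence converges to some $u$, weakly in $\HH_r$ and strongly in $L^2(\Omega(r))$, for every $r$. Since $\mu^R\to\ld$, passing to the limit in \eqref{mixed} with $\psi\in C_0^\infty(\Omega)$ shows that $u$ is a solution. It inherits \eqref{layers}, so it is nontrivial, and it is bounded by \eqref{bdd}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Remarks}
The proof of Proposition \ref{suff} also bounds the number of resonant solutions: for every $R\ge0$,
\[
\dim{\bf D}_{bd}\le\#\{k:\mu_k^R\le\ld\}-\varkappa .
\]
Proposition \ref{nec} covers the case of equality $\mu^R_{\varkappa+1}=\ld$ with no separate argument. This case occurs in a straight cylinder, where $\varkappa=0$ and $\mu_1^R=\ld$ for all $R$.

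\section{The existence criterion}

The second criterion uses the fictitious scattering operator introduced by Nazarov \cite{NaS}. We verify the required properties of this operator and then deduce the criterion from one algebraic identity. This avoids the threshold scattering matrix and the radiation conditions used in \cite{BN}. Functions are now complex-valued.

\subsection{The Steklov--Poincar\'e operator}
Write $j=(n,p)$, $\Phi_j=\Phi^n_p$, $\Lambda_j=\Lambda^n_p$ and $\kappa_j=(\Lambda_j-\ld)^{1/2}\ge0$. The $\Phi_j$ form an orthonormal basis of ${\bf L}=\bigoplus_nL^2(\omega_n)$, whose scalar product we denote by $\langle\cdot,\cdot\rangle$. Let ${\bf P}_0$ be the orthogonal projector onto the span of the finitely many $\Phi_j$ with $\kappa_j=0$, and let ${\bf P}_\perp=\Id-{\bf P}_0$. Put $m_j=\kappa_j$ if $\kappa_j>0$, and $m_j=1$ otherwise.

For $w\in\HH_0$, let $w_j$ be the Fourier coefficients of its traces on the faces $\omega_n\times\{0\}$. Set
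\[
Bw=\sum\nolimits_j m_j^{1/2}w_j\Phi_j,\qquad \mathcal V=\{w\in\HH_0:Bw\in{\bf L}\}.
\]
With the squared norm $\|w\|^2_{H^1(\Omega(0))}+\|Bw\|^2_{\bf L}$, the space $\mathcal V$ is a Hilbert space compactly embedded in $L^2(\Omega(0))$. In \cite{BN} the traces are taken to lie in $H^{1/2}_{00}(\omega_n)$. In that case $\mathcal V=\HH_0$, and $Bw$ is the function denoted there by ${\bf M}^{1/2}w|_{\omega(0)}$.

The next lemma is the standard Dirichlet-to-Neumann reduction.

\begin{lemma}\label{dtn}
Restriction to $\Omega(0)$ maps ${\bf D}_{bd}$ bijectively onto the space of $w\in\mathcal V$ such that
\begin{equation}\label{red}
q_0(w,v)=-\langle{\bf P}_\perp Bw,Bv\rangle\quad\forall v\in\mathcal V .
\end{equation}
The trapped modes correspond to those $w$ for which ${\bf P}_0Bw=0$.
\end{lemma}

\begin{proof}
Extend $w\in\mathcal V$ to a function $Ew$ on $\Omega$ by the series $\sum w_je^{-\kappa_jz}\Phi_j$ in each outlet. The terms with $\kappa_j>0$ are orthogonal in $H^1(Q_n)$, with squared norms
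\[
(\kappa_j^2+\Lambda_j+1)|w_j|^2/(2\kappa_j)\le Cm_j|w_j|^2 .
\]
The other terms do not depend on $z$. So $Ew\in\HH_R$ for all finite $R$, the norms $\|Ew\|_{\Pi_r}$ are bounded, and $Ew\in L^2(\Omega)$ exactly when ${\bf P}_0Bw=0$.

Let $v\in H^1_0(\Omega)$ have bounded support and Fourier coefficients $v_j(z)$ in the outlets. Summing the inequalities
\[
\kappa_j|v_j(0)|^2\le\int_0^\infty\big(|v_j'|^2+\kappa_j^2|v_j|^2\big)\,dz
\]
shows that $v|_{\Omega(0)}\in\mathcal V$. Every element of $\mathcal V$ arises in this way, by cutting off its extension. Integration by parts in each mode gives
\[
q(Ew,v)=q_0(w,v)+\sum\nolimits_j\kappa_jw_j\overline{v_j(0)}=q_0(w,v)+\langle{\bf P}_\perp Bw,Bv\rangle .
\]
Thus $Ew$ is a solution if and only if \eqref{red} holds, and it is then bounded by \eqref{bdd}.

Conversely, let $u\in{\bf D}_{bd}$. Cutting it off shows that $w=u|_{\Omega(0)}\in\mathcal V$. The Fourier coefficients of $u$ are bounded solutions of $a''=\kappa_j^2a$, so $u=Ew$.
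\end{proof}

\subsection{The fictitious scattering operator}
Given $\psi\in{\bf L}$, we seek $w\in\mathcal V$ such that
\begin{equation}\label{aux}
q_0(w,v)-i\langle Bw,Bv\rangle=-\sqrt2\,i\,\langle\psi,Bv\rangle\quad\forall v\in\mathcal V ,
\end{equation}
and we define
\begin{equation}\label{S}
{\bf S}\psi=i\psi-\sqrt2\,i\,Bw .
\end{equation}
These are the formulas of \cite[\S\S3.2--3.3]{BN}.

Problem \eqref{aux} is uniquely solvable. Indeed, adding the compact form $(\ld+1)(w,v)_{\Omega(0)}$ makes its left-hand side coercive on $\mathcal V$. By the Fredholm alternative, it suffices to check uniqueness. If $\psi=0$, we take $v=w$, and the imaginary part gives $Bw=0$. Then $w$ satisfies \eqref{red}, so $Ew$ is a solution that vanishes in the outlets. Hence $w=0$.

Call a pair $(w,h)\in\mathcal V\times{\bf L}$ \emph{admissible} if $q_0(w,v)=\langle h,Bv\rangle$ for all $v\in\mathcal V$, and write $f=Bw$. Equation \eqref{aux} says that the pair $(w,\,if-\sqrt2\,i\psi)$ is admissible. So admissible pairs are in linear bijection with vectors $\psi\in{\bf L}$, and
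\begin{equation}\label{cayley}
\sqrt2\,\psi=f+ih,\qquad \sqrt2\,{\bf S}\psi=-i(f-ih).
\end{equation}
As for any Cayley transform, unitarity follows. The number $\langle h,f\rangle=q_0[w]$ is real, so $\|f+ih\|_{\bf L}=\|f-ih\|_{\bf L}$. Complex conjugation preserves admissibility, so $f-ih$ runs through all of ${\bf L}$.

\subsection{The criterion for bounded solutions and trapped modes}
Introduce the operators
\[
{\bf J}={\bf P}_\perp+2^{-1/2}(1+i){\bf P}_0,\qquad \widehat{\bf S}={\bf J}{\bf S}{\bf J},\qquad {\bf S}_\perp={\bf P}_\perp{\bf S}|_{{\bf P}_\perp{\bf L}} .
\]
The first two are unitary.

\begin{theorem}[\cite{BN,NaS}]\label{second}
We have
\[
\dim{\bf D}_{bd}=\dim\ker(\widehat{\bf S}-\Id),\qquad \dim{\bf D}_{tr}=\dim\ker({\bf S}_\perp-\Id).
\]
\end{theorem}

\begin{proof}
The operator ${\bf J}$ maps $\ker(\widehat{\bf S}-\Id)$ onto $K=\ker({\bf S}-{\bf J}^{-2})$. Since ${\bf J}^{-2}={\bf P}_\perp-i{\bf P}_0$, formulas \eqref{cayley} give
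\[
\sqrt2\,({\bf S}-{\bf J}^{-2})\psi=-(1+i){\bf P}_\perp(f+h)-2{\bf P}_0h .
\]
Hence $\psi\in K$ if and only if $h=-{\bf P}_\perp f$. Admissible pairs with this property are exactly the pairs $(w,-{\bf P}_\perp Bw)$ where $w$ solves \eqref{red}. By Lemma \ref{dtn}, $K$ is isomorphic to ${\bf D}_{bd}$.

For $\psi\in K$ we have $\sqrt2\,{\bf P}_0\psi={\bf P}_0f$. So the trapped modes correspond to the vectors $\psi\in{\bf P}_\perp{\bf L}$ with ${\bf S}\psi=\psi$. Because ${\bf S}$ is isometric, this equation is equivalent to ${\bf P}_\perp{\bf S}\psi=\psi$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{BN}, the definition of $\widehat{\bf S}$ has $1-i$ in place of $1+i$. With definitions \eqref{aux} and \eqref{S}, that sign is a misprint. In a straight cylinder the bounded solution $\Phi_1(y)$ gives $h=0$, so $\psi={\bf P}_0\psi$ and ${\bf S}\psi=-i\psi$. The factor $2^{-1/2}(1-i)$ would assign to this vector the eigenvalue $-1$ instead of $1$.
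\end{remark}

\end{document}
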